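\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{euscript}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}

\newcommand{\drop}{\smallsetminus}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\EuScript{H}}
\newcommand{\M}{\EuScript{M}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Wagner--Wei criterion]{A short proof of the Wagner--Wei criterion for the half-plane property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the stability criteria of Br\"and\'en \cite{Br} and of Wagner and Wei \cite{WW} for multiaffine real polynomials together, from one elementary remark about M\"obius transformations. The argument also shows that one deletion and one contraction suffice in the Wagner--Wei criterion, unless the chosen Rayleigh difference vanishes identically.
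\end{abstract}

\maketitle

The half-plane property of a matroid concerns the complex zeros of a polynomial, but it can be tested by real inequalities. Br\"and\'en \cite{Br} showed that a multiaffine real polynomial is stable exactly when all of its ``Rayleigh differences'' are nonnegative. Wagner and Wei \cite{WW} showed that one such inequality is enough once the proper minors are known to be stable. Their criterion settled the case of the V\'amos cube, and it underlies Kummer and Sert's classification \cite{KS} of the matroids on eight elements with the half-plane property. This note proves both results at once (Theorem 3). The only outside facts used are Hurwitz's theorem and the fact that M\"obius transformations preserve the family of circles and lines.\\

Write $\HH=\{z\in\CC:\ \Im z>0\}$ and $E=\{1,\ldots,m\}$. Throughout, $Z(y_1,\ldots,y_m)$ is a real polynomial that is \emph{multiaffine}, meaning of degree at most one in each variable. Call $Z$ \emph{stable} if it has no zero in $\HH^m$, or if $Z\equiv 0$. (Admitting the zero polynomial is a convenience, as in \cite{Wa}.) For $e\in E$, the expansion
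$$Z=Z^e+y_eZ_e$$
defines the \emph{deletion} $Z^e$ and the \emph{contraction} $Z_e$, which are polynomials in the other $m-1$ variables. Several indices denote repeated deletion or contraction. Two distinct indices $e,f$ have the \emph{Rayleigh difference}
\begin{equation}\label{delta}
\Delta Z\{e,f\}=Z_eZ_f-Z_{ef}Z=Z_e^fZ_f^e-Z_{ef}Z^{ef},
\end{equation}
which involves neither $y_e$ nor $y_f$. We write $\Delta Z\{e,f\}\geq 0$ to mean that this polynomial is nonnegative at every real point. If that holds for every pair, then $Z$ has the \emph{strong Rayleigh property}.

The proof of Theorem 3 in \cite{WW} has two independent parts. The equivalence of (a) and (b) is quoted from \cite{Br}, where it rests on multivariate versions of the Hermite--Biehler and Obreschkoff theorems. The passage from (c) to (b) rests on a symmetry of the discriminant of a Rayleigh difference, checked by expanding a quartic form in eight quantities. Wagner \cite[Theorem 3.1]{Wa} takes the same route, allowing arbitrary real coefficients and using only the minors $Z_e,Z^e,Z_f,Z^f$. A more elementary proof of the first part appears in Pemantle's survey \cite[Section 5]{Pe}; it assumes the inequalities for all pairs, and so leaves the second part still to be done.

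Here we go directly from (c) to (a), so that neither interlacing nor discriminants are needed, and Br\"and\'en's theorem comes out as a by-product. Two ingredients are borrowed. Testing stability by means of the quotient $Z^e/Z_e$ is standard; see \cite[Section 3]{COSW} and \cite[Proposition 2.7]{Wa}. Induction by giving one variable real values is the method of \cite{Br} and \cite{Pe}. What we add is that the stability of $Z^e$ and $Z_e$ is enough to carry a \emph{strict} inequality for their quotient from the real axis into $\HH$.

We need two familiar observations. First, \emph{substituting a real number $t$ for a variable $y_g$ preserves stability}. To see this, put $y_g=t+i/n$ and let $n\to\infty$. Hurwitz's theorem (see \cite[Section 2]{Wa}) says that a locally uniform limit of nowhere-zero analytic functions on a connected open subset of $\CC^k$ is either nowhere zero or identically zero.

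Second, suppose that $y_c$ is real for all $c\in E\drop\{e,f\}$. From $Z^e=Z^{ef}+y_fZ^e_f$ and $Z_e=Z_e^f+y_fZ_{ef}$ we get
\begin{equation}\label{im}
\Im\bigl(Z^e\,\overline{Z_e}\bigr)=\Delta Z\{e,f\}\cdot\Im y_f.
\end{equation}
Thus one Rayleigh difference controls $Z^e/Z_e$ when $y_f$ is in $\HH$ and the other variables are real. The following lemma lets us move those variables into $\HH$, one at a time.

\begin{LMA}
Let $\varphi(t)=(a+bt)/(c+dt)$ have complex coefficients, and suppose that neither the numerator nor the denominator has a zero in $\HH$. If $\varphi(t)\in\HH$ for all but finitely many $t\in\RR$, then $\varphi(\HH)\subseteq\HH$.
\end{LMA}
\begin{proof}
This is clear if $\varphi$ is constant. Otherwise $\varphi$ is a M\"obius transformation with no pole in $\HH$, so $\varphi(\HH)$ is an open disc or an open half-plane. All but finitely many points of its boundary are in $\HH$. An open disc with this property lies in $\HH$. A half-plane with this property is bounded by a line $\Im z=r$ with $r>0$, and since $0\notin\varphi(\HH)$ it is the side $\Im z>r$.
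\end{proof}

\begin{PROP}
Let $Z(y_1,\ldots,y_m)$ be a multiaffine real polynomial, and let $e,f\in E$ be distinct. Suppose that $Z_e$ and $Z^e$ are stable, that $\Delta Z\{e,f\}\geq 0$, and that $\Delta Z\{e,f\}\not\equiv 0$. Then $Z^e/Z_e$ maps $\HH^{m-1}$ into $\HH$, and $Z$ is stable.
\end{PROP}
\begin{proof}
By the last expression in \eqref{delta}, neither $Z_e$ nor $Z^e$ is identically zero. Hence neither has a zero in $\HH^{m-1}$. Since $Z=Z_e\cdot(y_e+Z^e/Z_e)$, it is enough to prove the first assertion, and we do so by induction on $m$. When $m=2$, the difference $\Delta Z\{e,f\}$ is a positive constant and the assertion follows from \eqref{im}.

When $m\geq 3$, choose $g\in E\drop\{e,f\}$. Substituting a real number $t$ for $y_g$ keeps $Z_e$ and $Z^e$ stable and keeps $\Delta Z\{e,f\}$ nonnegative. It makes $\Delta Z\{e,f\}$ identically zero for only finitely many $t$. So the induction hypothesis applies to $Z|_{y_g=t}$ for all other real $t$.

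Now fix $y_c\in\HH$ for each $c\in E\drop\{e,g\}$, and regard $Z^e/Z_e$ as a function $\varphi$ of $y_g$. Its numerator and denominator have degree at most one and have no zero in $\HH$. By induction, $\varphi(t)\in\HH$ for all but finitely many real $t$. Lemma 1 gives $\varphi(\HH)\subseteq\HH$, as required.
\end{proof}

Here is Theorem 3 of \cite{WW}, without its assumption that the coefficients are positive. (Condition (c) presupposes that $m\geq 2$.)

\begin{THM}
For a multiaffine real polynomial $Z(y_1,\ldots,y_m)$ with $m\geq 2$, these three statements are equivalent:\\
\textup{(a)}\ $Z$ is stable;\\
\textup{(b)}\ $Z$ has the strong Rayleigh property;\\
\textup{(c)}\ all the polynomials $Z_g$ and $Z^g$ \textup{(}$g\in E$\textup{)} have the strong Rayleigh property, and $\Delta Z\{e,f\}\geq 0$ for at least one pair of distinct indices $e,f\in E$.
\end{THM}
\begin{proof}
Assume (a), and suppose that $\Delta Z\{e,f\}$ is negative at some real values of the $y_c$ with $c\in E\drop\{e,f\}$. Substituting these values leaves a nonzero stable polynomial in $y_e$ and $y_f$. But at $y_f=i$, equation \eqref{im} shows that $Z_e\neq 0$ and that the root $y_e=-Z^e/Z_e$ lies in $\HH$. This contradiction proves (b).

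Assume (b). For distinct $e,f,g$, formula \eqref{delta} gives
$$\Delta Z^g\{e,f\}=\Delta Z\{e,f\}\big|_{y_g=0}
\quad\text{and}\quad
\Delta Z_g\{e,f\}=\lim_{y_g\to\infty}\frac{\Delta Z\{e,f\}}{y_g^{2}}.$$
Both are nonnegative, and (c) follows.

Finally, we show that (c) implies (a) by induction on $m$. Under (c), every $Z_g$ and $Z^g$ is stable. For $m=2$ this is because they are real univariate polynomials of degree at most one. For $m\geq 3$ it follows from (b)$\Rightarrow$(c)$\Rightarrow$(a) in $m-1$ variables. Let $e,f$ be the pair in (c). If $\Delta Z\{e,f\}\not\equiv 0$, then Proposition 2 applies. If $Z_e\equiv 0$ or $Z_f\equiv 0$, then $Z$ equals $Z^e$ or $Z^f$, which is stable. In the remaining case $Z_{ef}Z=Z_eZ_f$, and the right side has no zero in $\HH^m$, so neither has $Z$.
\end{proof}

This completes the proof of the criterion. Proposition 2 gives a little more, since it asks about two minors, where \cite{WW} asks about $2m$ and \cite{Wa} about four. Neither of the two can be omitted, nor can the condition $\Delta Z\{e,f\}\not\equiv 0$. The following unstable polynomials show this, with $e=1$ and $f=2$.\\

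\noindent$\bullet$\ \ $Z=y_1+y_2+y_3y_4$:\\
Here $Z_1=1$ is stable and $\Delta Z\{1,2\}=1$, but $\Delta Z\{3,4\}=-(y_1+y_2)$.\\

\noindent$\bullet$\ \ $Z=y_1y_2+(y_1+y_2)y_3y_4$:\\
Here $Z^1=y_2y_3y_4$ is stable and $\Delta Z\{1,2\}=y_3^2y_4^2$, but $\Delta Z\{3,4\}=-y_1y_2(y_1+y_2)$.\\

\noindent$\bullet$\ \ $Z=(1+y_1y_3)(1+y_2)$:\\
Here $Z_1=y_3(1+y_2)$ and $Z^1=1+y_2$ are stable and $\Delta Z\{1,2\}\equiv 0$, but $Z(i,i,i)=0$.\\

To state the consequence for a matroid $\M$ on $E$, let $M=\sum_B\prod_{c\in B}y_c$, where $B$ ranges over the bases of $\M$. Since $M$ is homogeneous, the half-plane property of $\M$ is the same as the stability of $M$. If $\Delta M\{e,f\}\not\equiv 0$, then $e$ is neither a loop nor a coloop, so $M^e$ and $M_e$ are the corresponding polynomials of $\M\drop e$ and $\M/e$. By Proposition 2, \emph{if $\Delta M\{e,f\}$ is nonnegative and not identically zero, and if $\M\drop e$ and $\M/e$ have the half-plane property, then so does $\M$.} For each of the seven matroids treated in \cite{WW}, including the V\'amos cube, one Rayleigh difference is displayed there as a nonzero sum of squares. In each case it is therefore enough to identify a single deletion and a single contraction.

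\end{document}
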